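\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathfrak G}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Counting torus bundles with the same TQFT invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

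\begin{abstract}
Funar found infinitely many pairs of non-homeomorphic SOL torus bundles whose quantum invariants agree. We show that such coincidences are the rule, and we count them. For almost every SOL torus bundle we obtain an asymptotic formula for the number of closed 3-manifolds sharing all its Reshetikhin-Turaev invariants. If the monodromy has trace $\pm t$, this number is $t(\log t)^{-2-2\log 2+o(1)}$. The main step is a local limit theorem for the Rademacher symbol inside a genus of binary quadratic forms. We also prove, for every large $t$, that the $t^{1+o(1)}$ bundles of trace $t$ fall into $t^{1/2+o(1)}$ classes of indistinguishable manifolds, and we find the exponents governing the sizes of these classes.
\end{abstract}

\maketitle

\section{Introduction and statements}

A modular tensor category $\mathcal C$ over $\C$, with a chosen square root of its dimension, defines the Reshetikhin-Turaev invariant $RT_{\mathcal C}$ of closed oriented 3-manifolds (see \cite{Tu}). The Turaev-Viro invariant of a spherical fusion category is the Reshetikhin-Turaev invariant of its center (see \cite{TV}). Let $\X^{RT}(M)$ be the set of closed connected oriented 3-manifolds, up to orientation preserving homeomorphism, on which every Reshetikhin-Turaev invariant has the same value as on $M$. Define $\X^{TV}(M)\supset\X^{RT}(M)$ in the same way. The sizes of these sets measure how much quantum invariants forget about $M$.

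We study them for the torus bundles $M_A$ with monodromy $A\in SL(2,\Z)$, $|\Tr A|>2$, that is, for the SOL torus bundles. Funar \cite{Fu} proved that infinitely many pairs of such bundles have non-isomorphic fundamental groups and the same Turaev-Viro invariants. He also obtained infinitely many pairs with the same Reshetikhin-Turaev invariants. The latter come from ambiguous classes of quadratic forms, of which there are only $t^{o(1)}$ for a given trace $t$. In the Turaev-Viro case, the appendix to \cite{Fu} by Funar and Rapinchuk gives sets of size $\gg t^{0.98}/\log t$ along a special sequence of traces. Related work concerns the profinite genus of torus bundle groups \cite{Ne} and the Turaev-Viro invariants of Hempel pairs \cite{Liu}.

The \emph{genus} $\G(A)$ is the set of conjugacy classes of $SL(2,\Z)$ which become conjugate to $A$ in $SL(2,\Z/m\Z)$ for all $m$. Its cardinality $G(A)$ is a class number divided by a power of 2. We write $\Psi(A)\in\Z$ for the Rademacher symbol (see section \ref{prelim}). Bundles and conjugacy classes are ordered by $|\Tr A|$. An asymptotic statement holds for \emph{almost every} one of them if it holds outside a set of density zero.

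Our main result is the following:

\begin{theorem}\label{main}
For almost every SOL torus bundle $M_A$ we have, with $t=|\Tr A|$,
\begin{equation}
|\X^{RT}(M_A)|=(1+o(1))\,\frac{72\,G(A)\log t}{36\log^2t+\pi^2\Psi(A)^2},
\qquad
|\X^{TV}(M_A)|=(1+o(1))\,\frac{G(A)}2 .
\end{equation}
\end{theorem}

\begin{corollary}\label{size}
For almost every SOL torus bundle,
\begin{equation}
|\X^{RT}(M_A)|=\frac{t}{(\log t)^{2+2\log2+o(1)}},\qquad
|\X^{TV}(M_A)|=\frac{t}{(\log t)^{1+2\log2+o(1)}} .
\end{equation}
The quantity $\frac14(\log t)\,|\X^{RT}(M_A)|/|\X^{TV}(M_A)|$ has the arcsine law on $[0,1]$ as its limiting distribution.
\end{corollary}

These sets consist of torus bundles, and a fundamental group occurs at most twice in each of them. Thus almost every SOL torus bundle belongs to a family of $t^{1-o(1)}$ bundles with pairwise non-isomorphic fundamental groups and identical Reshetikhin-Turaev invariants.

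At the level of exponents no averaging over the trace is needed. Let $\B_t$ be the set of oriented torus bundles of trace $t\geq3$. Replacing $A$ by $-A$ gives the same statements for trace $-t$.

\begin{theorem}\label{every}
The following hold as $t\to\infty$ through all integers.
\begin{enumerate}
\item The set $\B_t$ has $t^{1+o(1)}$ elements, and it is the disjoint union of $t^{1/2+o(1)}$ sets of the form $\X^{RT}(M)$.
\item For each fixed $0<\theta\leq1$,
\begin{equation}\label{spectrum}
\bigl|\{M\in\B_t:\ |\X^{RT}(M)|\leq t^{\theta}\}\bigr|=t^{(1+\theta)/2+o(1)}.
\end{equation}
\item For $\theta=0$ the upper bound in (\ref{spectrum}) holds for all $t$, and the lower bound holds along a set of $t$ of density one.
\end{enumerate}
\end{theorem}

In particular, of the $T^{2+o(1)}$ bundles with $|\Tr A|\leq T$, exactly $T^{3/2+o(1)}$ are determined among closed oriented 3-manifolds by their Reshetikhin-Turaev invariants.

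\begin{remark}\label{qrh}
The lower bound in (3) holds for all $t$ if Dirichlet $L$-functions have no zeros in a fixed half-plane $\operatorname{Re}s>\sigma_0$ with $\sigma_0<1$. This is the result announced in the preprint \cite{OA}, with $\sigma_0=7/8$. Nothing else in this paper depends on it.
\end{remark}

For Turaev-Viro invariants the exceptions are much rarer:

\begin{proposition}\label{rare}
For fixed $m$, at most $(\log T)^{2+o(1)}$ SOL torus bundles with $|\Tr A|\leq T$ satisfy $|\X^{TV}(M_A)|\leq m$.
\end{proposition}

The infinite family of Reshetikhin-Turaev pairs in \cite{Fu} is not explicit. Here are explicit families of unbounded size.

\begin{proposition}\label{explicit}
Let $n\geq3$ be odd and let $k\geq n^2+2$ be a multiple of $n$. The matrices
\begin{equation}
A_x=\begin{pmatrix}1+xn+kn^2& k-x^2-kxn\\ n^2&1-xn\end{pmatrix},\qquad 0<x<n/2,\quad \gcd(x,n)=1,
\end{equation}
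define pairwise non-homeomorphic torus bundles with the same invariant $RT_{\mathcal C}$ for every $\mathcal C$.
\end{proposition}

The proof of Theorem \ref{main} has two steps. The first turns the problem into arithmetic.

\begin{proposition}\label{criterion}
If $|\Tr A|>2$, then $\X^{TV}(M_A)$ consists of the bundles $M_B$ with $B\in\G(A)$, and $\X^{RT}(M_A)$ consists of those for which moreover $\Psi(B)=\Psi(A)$.
\end{proposition}

The sufficiency of these conditions is Funar's argument, combined with the congruence theorem of Dong, Lin and Ng \cite{DLN}. A form of the converse is also stated in \cite{Fu}. We include a proof because exact counts require both directions. The second step is the main new ingredient.

\begin{proposition}\label{local}
For almost every conjugacy class $A$ of trace $t>2$,
\begin{equation}
\frac{|\{B\in\G(A):\ \Psi(B)=\Psi(A)\}|}{G(A)}=(1+o(1))\,\frac{144\log t}{36\log^2t+\pi^2\Psi(A)^2}.
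\end{equation}
\end{proposition}

Sarnak \cite{Sa} and Mozzochi \cite{Mo} found the distribution of $\Psi$ on the set of all primitive classes of trace at most $T$. Proposition \ref{local} shows that their Cauchy law persists, at the scale of individual values, inside a typical genus, which has only about the square root of that many elements.

\section{Preliminaries about hyperbolic conjugacy classes}\label{prelim}

Put $\Gamma=SL(2,\Z)$, $R=\mat1101$, $L=\mat1011$, $w=\diag(1,-1)$ and $e(x)=\exp(2\pi ix)$. We write $\tau(n)$ and $\omega(n)$ for the numbers of divisors and of prime divisors of $n$. For $A=\mat abcd$ set $\iota A=wA^{-1}w=\mat dbca$. Two SOL bundles $M_A,M_B$ are homeomorphic preserving orientation exactly when $B$ is $\Gamma$-conjugate to $A$ or to $\iota A$. Reversing the orientation replaces $A$ by $wAw$ (see \cite{Fu}).

\subsection{Genera}
The form $Q_A(v)=\det(v,Av)$ has coefficients $(c,d-a,-b)$. This identifies, equivariantly, the matrices of trace $t$ with the binary quadratic forms of discriminant $t^2-4$, over $\Z$ and over each $\Z_p$. Write $Q_A=uQ$, where $u>0$ and $Q$ is primitive of discriminant $D=(t^2-4)/u^2$. Over $\Z_p$, the reflection in a vector on which $Q$ is a unit is an automorphism of determinant $-1$. Hence $\G(A)$ corresponds to the genus of $Q$ in the sense of Gauss, and it is stable under $\iota$. We use the following classical facts (see \cite[Chapters 9 and 14]{Ca}).
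\begin{itemize}
\item[(G1)] The $h(D)$ classes of primitive forms of discriminant $D$ split into genera of equal size. The number of genera lies between $2^{\omega(D)-2}$ and $2^{\omega(D)}$, and equals the number of classes fixed by $\iota$. Summing over $u$, there are at most $\tau(t^2-4)=t^{o(1)}$ genera of trace $t$, and as many classes fixed by $\iota$.
\item[(G2)] If $B\in\G(A)$, then $B=g^{-1}Ag$ for some $g\in SL(2,\Q)$ whose denominators are prime to 6.
\end{itemize}

\subsection{The Rademacher symbol}
With $s$ denoting the Dedekind sum, one sets
\begin{equation}\label{Psi}
\Psi(A)=\frac{a+d}{c}-12\sgn(c)\,s(d,|c|)-3\sgn(c(a+d))
\end{equation}
if $c\neq0$, and $\Psi(A)=b/d$ otherwise. This is a class function, and $\Psi(-A)=\Psi(\iota A)=\Psi(A)=-\Psi(wAw)$. A class of trace $t>2$ is represented by a unique cyclic word $R^{a_1}L^{b_1}\cdots R^{a_k}L^{b_k}$ with positive exponents. Here $k\ll\log t$ and $\Psi=\sum a_i-\sum b_i$. Dedekind's transformation law for $\Delta=\eta^{24}$ reads, when $\Tr A>2$,
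\begin{equation}\label{dedekind}
\log\Delta(Az)-\log\Delta(z)=12\operatorname{Log}(cz+d)+2\pi i\Psi(A),
\end{equation}
with the principal branch on the right. See \cite{RG,Gh} for these facts.

\subsection{Prime geodesics}\label{geod}
Let $\ell(A)=2\log t+o(1)$ be the translation length of a class $A$ of trace $t>2$, and $\ell_0(A)$ that of its primitive root. Let $n(t)$ be the number of primitive classes of trace $t$. We need three results on the primitive classes with $2<t\leq T$, as $T\to\infty$.
\begin{itemize}
\item[(P1)] Their number is asymptotic to $T^2/(2\log T)$. Their images in any fixed finite quotient of $PSL(2,\Z)$ are equidistributed, each conjugacy class being weighted by its size \cite{Sa0}.
\item[(P2)] The ratio $\pi\Psi(A)/(3\ell(A))$ converges in law to the Cauchy distribution $dx/(\pi(1+x^2))$ \cite{Sa,Mo}.
\item[(P3)] $\sum_{t\leq T}n(t)^2\ll T^3/\log^2T$ \cite{Pe}.
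\end{itemize}
By (P1), only $O(T)$ classes with $2<t\leq T$ are not primitive.

\section{Proof of Proposition \ref{criterion}}

\subsection{Sufficiency}
Let $\Theta$ be the diagonal matrix of twists of $\mathcal C$, and let $\zeta$ be a cube root of its normalized Gauss sum; it is a root of unity. There is a linear modular representation $\rho$ of $\Gamma$ with $\rho(R)=\zeta^{-1}\Theta$. For hyperbolic $A$,
\begin{equation}\label{RT}
RT_{\mathcal C}(M_A)=\zeta^{\Psi(A)}\Tr\rho(A).
\end{equation}
See \cite[IV.7]{Tu} and \cite{Fu}; the sign convention in the exponent plays no role below. By \cite[Theorem II]{DLN}, $\rho$ factors through $SL(2,\Z/12N\Z)$, where $N$ is the order of $\Theta$. So $\Tr\rho$ is constant on $\G(A)$. For centers one can take $\zeta=1$. This proves that both conditions are sufficient.

\subsection{Recovering the genus}
Let $M'\in\X^{TV}(M_A)$. For a finite group $F$ and $\varpi\in H^3(F;\C^*)=\operatorname{Hom}(H_3(F),\C^*)$, the Dijkgraaf-Witten invariant
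\[
|F|^{-1}\sum_{f:\pi_1M\to F}\varpi(f_*[M])
\]
is a Turaev-Viro invariant (see \cite{TV}). By Fourier inversion, $M'$ and $M_A$ have equally many homomorphisms to $F$ with any prescribed image of the fundamental class. Sorting homomorphisms by their images and using induction on $|F|$ gives the same statement for epimorphisms.

An inverse limit of non-empty finite sets is non-empty. We therefore obtain an epimorphism of profinite completions $\Phi:\widehat{\pi_1M'}\to\widehat{\pi_1M_A}$ which respects fundamental classes. There is also one in the other direction, and finitely generated profinite groups are Hopfian, so $\Phi$ is an isomorphism.

The residually finite group $\pi_1M'$ embeds in $\widehat\Z^2\rtimes_A\widehat\Z$. It is thus solvable and torsion-free. It is also non-abelian, with first Betti number 1. By the classification of 3-manifolds with solvable fundamental group (see \cite[Chapter 1]{AFW}), $M'$ is a torus bundle $M_B$. The torsion of $H_1(M_A)$ has order $|\Tr A-2|$, and that of the double cover induced from the base circle has order $|(\Tr A)^2-4|$. Both orders are preserved by $\Phi$, so $\Tr B=\Tr A$.

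The fiber subgroup $\widehat\Z^2$ is the kernel of the map to the abelianization modulo torsion. Hence $\Phi$ acts by some $V\in GL(2,\widehat\Z)$ on fibers and by some $\mu\in\widehat\Z^{*}$ on bases, and $VBV^{-1}=A^\mu$. The Hochschild-Serre spectral sequence identifies the third homology with $\widehat\Z\otimes\bigwedge^2\widehat\Z^2$. Since the fundamental class is preserved, $\mu\det V=1$.

Fix a prime $p$. In $SL(2,\Z_p)$ the element $A^\mu$ commutes with $A$ and has the same eigenvalues, so it equals $A^{\pm1}$. The closure of $\langle A\rangle$ is infinite and virtually pro-$p$, so it surjects onto $\Z_p$. Thus $\mu_p=\det V_p=\pm1$, with the same sign. If the sign is $+$, then $V_p\in SL(2,\Z_p)$ conjugates $B$ to $A$. Otherwise $wV_p\in SL(2,\Z_p)$ conjugates $B$ to $\iota A\in\G(A)$. This holds for each $p$, so $B\in\G(A)$.

\subsection{Recovering the Rademacher symbol}
Suppose that $M_B\in\X^{RT}(M_A)$. Choose a prime $p\geq5$ modulo which the characteristic polynomial of $A$ is irreducible; there are infinitely many. The $SO(3)$ modular category at $p$ has twists $e(j(j+1)/p)$, $0\leq j\leq(p-3)/2$. Its representation $\rho$ factors through $SL(2,\Z/12\Z)\times SL(2,\mathbb F_p)$.

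The first factor is normally generated by the image of $R^p$, so it acts by scalars. The second acts by a non-trivial representation of dimension $(p-1)/2$. By the character table of $SL(2,\mathbb F_p)$, such a representation has trace $\pm1$ on elements with irreducible characteristic polynomial. Hence $\Tr\rho(B)=\Tr\rho(A)\neq0$, and (\ref{RT}) gives $\zeta^{\Psi(A)-\Psi(B)}=1$.

Now $\det\rho(R)$ is a twelfth root of unity, while $\det\Theta=e((p-3)(p^2-1)/(24p))$ has order $p$. So $p$ divides the order of $\zeta$, and therefore divides $\Psi(A)-\Psi(B)$. It follows that $\Psi(A)=\Psi(B)$. \qed

\medskip
By Proposition \ref{criterion}, the map $A\mapsto-A$ preserves all the quantities to be counted. From now on traces are positive.

\section{Proof of Proposition \ref{local}}

\subsection{Outline of the proof}
We shall estimate the characteristic function of $\Psi$ on a genus,
\begin{equation}
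m_A(\alpha)=\frac1{G(A)}\sum_{B\in\G(A)}e(\alpha\Psi(B)).
\end{equation}
A genus is defined by congruences to a modulus larger than $t$, which are hard to impose directly. Instead we move inside the genus by means of split primes, in the spirit of Linnik's ergodic method \cite{Li}, and apply the Cauchy-Schwarz inequality. The resulting differences of Rademacher symbols are homomorphisms on congruence subgroups. As in the work of Phillips-Sarnak \cite{PS} and Epstein \cite{Ep}, they are controlled by the lowest eigenvalue of a twisted Laplacian. The essential point is a lower bound for this eigenvalue which is independent of the level (Lemma \ref{uniform}).

\subsection{Lattices}
By a \emph{lattice} we mean a subgroup $\Lambda=g\Z^2$ with $g\in SL(2,\Q)$. Two lattices are at \emph{distance} $n\geq1$ if they have bases of the form $(e_1,e_2)$ and $(e_1/n,ne_2)$. By the Smith normal form, this integer classifies pairs of lattices up to $SL(2,\Q)$. The set $S_n$ of lattices at distance $n$ from $\Z^2$ is isomorphic to $\mathbb P^1(\Z/n^2\Z)$ as a $\Gamma$-set. It contains $\Lambda_n=\diag(1/n,n)\Z^2$, whose stabilizer is $\Gamma_0(n^2)$. If $A\in\Gamma$ fixes $\Lambda=g\Z^2$, let $A_\Lambda$ be the conjugacy class of $g^{-1}Ag$.

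Put $\Delta_\Lambda=\Delta|_{12}\,g^{-1}$. An element $\gamma$ fixing $\Lambda$ and $\Lambda'$ changes a holomorphic logarithm of $\Delta_\Lambda/\Delta_{\Lambda'}$ by a constant $2\pi i\psi_{\Lambda,\Lambda'}(\gamma)$. The maps $\psi_{\Lambda,\Lambda'}$ are homomorphisms to $\Z$. They are equivariant under $SL(2,\Q)$, and $\psi_{\Lambda,\Lambda'}+\psi_{\Lambda',\Lambda''}=\psi_{\Lambda,\Lambda''}$.

The branch of the logarithm in (\ref{dedekind}) is obtained by continuity along the one-parameter subgroup through $A$, so it is compatible with conjugation. Hence (\ref{dedekind}) holds for $\Delta_\Lambda$, with $\Psi(A_\Lambda)$ in place of $\Psi(A)$. Subtracting, we get
\begin{equation}\label{difference}
\psi_{\Lambda,\Lambda'}(A)=\Psi(A_\Lambda)-\Psi(A_{\Lambda'})\qquad(\Tr A>2).
\end{equation}

\begin{lemma}\label{24}
The function $\Psi$ is constant modulo 24 on each genus.
\end{lemma}
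\begin{proof}
By (G2) it suffices to compare $A\in\Gamma_0(n^2)$ with $A_{\Lambda_n}$, where $\gcd(n,6)=1$. Since $24\mid n^2-1$, the function $\eta(n^2z)/\eta(z)$ is invariant under $\Gamma_0(n^2)$, by Newman's criterion \cite{New}. Up to a constant it is a 24th root of $\Delta_{\Lambda_n}/\Delta$. So $\psi_{\Lambda_n,\Z^2}$ takes values in $24\Z$.
\end{proof}

\subsection{Twisted Laplacians}
A \emph{congruence group} will be a subgroup $\Gamma'\subset SL(2,\Q)$ containing some $\pm\Gamma(N)$ with finite index. This notion is stable under conjugation. Let $\xi$ be a unitary character of $\Gamma'/\{\pm1\}$. We consider functions on the upper half-plane $\HH$ with $f(\gamma z)=\xi(\gamma)f(z)$, and denote by
\[
\lambda(\Gamma',\xi)=\inf\|\nabla f\|^2/\|f\|^2
\]
the bottom of the spectrum of the Laplacian. In this subsection norms refer to the probability measure on $\Gamma'\backslash\HH$. Restricting $\xi$ to a subgroup of finite index does not increase $\lambda$.

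Suppose that $\|f\|=1$ and $\|\nabla f\|^2\leq\varepsilon$. The function $|f|$ is invariant, and $\bigl|\nabla|f|\bigr|\leq|\nabla f|$. By Selberg's bound $3/16$ for the spectral gap \cite{Se}, the variance of $|f|$ is at most $16\varepsilon/3$. If $a\leq1$ is the mean of $|f|$, it follows that
\begin{equation}\label{modulus}
\bigl\||f|-1\bigr\|^2=2(1-a)\leq2(1-a^2)\leq11\varepsilon .
\end{equation}
We fix $\delta=10^{-3}$.

\begin{lemma}\label{simple}
For all $\Gamma'$ and $\xi$, the spectral subspace of the interval $[0,\delta]$ has dimension at most one.
\end{lemma}
\begin{proof}
By (\ref{modulus}), each unit vector $f$ of this subspace satisfies $\||f|^2-1\|_{L^1}\leq2\sqrt{11\delta}$. Suppose that $f_1,f_2$ are orthonormal in it, and put $u_k=(f_1+i^kf_2)/\sqrt2$. Then
\[
f_1\bar f_2=\tfrac12\sum_{k=0}^3i^k(|u_k|^2-1),
\]
so $\|f_1f_2\|_{L^1}\leq4\sqrt{11\delta}<1/2$. But (\ref{modulus}) also gives $\|f_1f_2\|_{L^1}=1-\frac12\||f_1|-|f_2|\|^2\geq1-22\delta$, a contradiction.
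\end{proof}

\begin{lemma}\label{cusp}
Fix a congruence group $\Gamma'\subset\Gamma$, with primitive parabolic elements $P_1,\dots,P_h$ representing its cusps. Write $\xi(P_j)=e(\beta_j)$ with $|\beta_j|\leq1/2$. Then, as $\lambda=\lambda(\Gamma',\xi)\to0$,
\begin{equation}
\lambda\operatorname{vol}(\Gamma'\backslash\HH)\geq(2\pi-o(1))\sum_j|\beta_j| .
\end{equation}
\end{lemma}
\begin{proof}
At each cusp use a coordinate in which $P_j$ is $z\mapsto z+1$. The cusp regions $y>1$ are embedded and disjoint. Expand $f=\sum_nf_n(y)e((n+\beta_j)x)$. By the inequality between arithmetic and geometric means,
\[
\int_1^\infty\bigl(|f_n'|^2+4\pi^2(n+\beta_j)^2|f_n|^2\bigr)dy\geq2\pi|n+\beta_j|\,|f_n(1)|^2 .
\]
So the Dirichlet integral over this region is at least $2\pi|\beta_j|\int_0^1|f(x+i)|^2dx$. If $\|f\|=1$ and $\|\nabla f\|\to0$, then $|f|\to1$ in the Sobolev space $H^1$, by (\ref{modulus}). The last integral then tends to 1 by the trace theorem.
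\end{proof}

\begin{lemma}\label{sharp}
Let $p\neq q$ be primes, let $(\Lambda,\Lambda')\in S_p\times S_q$, and let $\Gamma'$ be the stabilizer of this pair in $\Gamma$. Then
\begin{equation}
\liminf_{\alpha\to0}\frac{\lambda(\Gamma',e(\alpha\psi_{\Lambda,\Lambda'}))}{|\alpha|}\geq12-\frac{108}{pq}.
\end{equation}
\end{lemma}
\begin{proof}
If a lattice $\Lambda$ meets the first coordinate axis in $x\Z$, put $\kappa(\Lambda)=x^{-2}$. Choosing $g$ upper triangular shows that $\Delta_\Lambda(z)$ is asymptotic to a constant multiple of $e(\kappa(\Lambda)z)$ as $\operatorname{Im}z\to\infty$.

The group $\Gamma$ is transitive on $\Omega=S_p\times S_q$, and the cusps of $\Gamma'$ correspond to the orbits of $R$ on $\Omega$. An orbit of length $l$ through $(\Lambda,\Lambda')$ gives $\psi(P_j)=l(\kappa(\Lambda)-\kappa(\Lambda'))$. The volume is $\pi|\Omega|/3$. By Lemma \ref{cusp}, the lower limit is at least 6 times the mean of $|\kappa(\Lambda)-\kappa(\Lambda')|$ over $\Omega$.

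On $S_p$ the function $\kappa$ takes the values $p^{-2},1,p^2$ with multiplicities $p^2,p-1,1$. So $\kappa$ has mean 1, and $\sqrt\kappa$ has mean at most $3/p$. The lemma follows from $|\kappa-\kappa'|\geq\kappa+\kappa'-2\sqrt{\kappa\kappa'}$.
\end{proof}

\begin{lemma}\label{uniform}
For each prime $p\geq5$ there is $c_p>0$ with the following property. If $p$ divides the distance between $\Lambda$ and $\Lambda'$, and $\Gamma'$ is any congruence group fixing both, then
\begin{equation}
\lambda(\Gamma',e(\alpha\psi_{\Lambda,\Lambda'}))\geq c_p|\alpha|\qquad\text{for }|\alpha|\leq1/48.
\end{equation}
\end{lemma}
\begin{proof}
After conjugating and passing to a subgroup, we may assume that $(\Lambda,\Lambda')=(\Lambda_n,\Z^2)$ and $\Gamma'=\pm\Gamma(N)$. We may also assume that $\lambda<\delta$.

\emph{The case $n=p$.} Here $\psi=\psi_{\Lambda_p,\Z^2}$ is defined on $\Gamma_0=\Gamma_0(p^2)$, and $\psi(R)=p^2-1$. The group $\Gamma_0$ acts on our functions by $f\mapsto e(-\alpha\psi(\gamma))f\circ\gamma$, commuting with the Laplacian. By Lemma \ref{simple}, the lowest eigenfunction transforms under $\Gamma_0$ by $\chi\,e(\alpha\psi)$, for some character $\chi$ of $\Gamma_0/\Gamma'$.

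As $N$ varies, only finitely many $\chi$ can occur. Indeed, the closure of $\Gamma_0$ in $SL(2,\widehat\Z)$ has finite abelianization, because open subgroups of $SL(2,\Z_l)$ do and $SL(2,\Z_l)$ is perfect for $l\geq5$. So if the assertion fails, there are a fixed $\chi$ and a sequence $\alpha_k\to\alpha_0$ with
\begin{equation}\label{fail}
\lambda(\Gamma_0,\chi\,e(\alpha_k\psi))=o(|\alpha_k|).
\end{equation}
By (\ref{modulus}) and the Poincar\'e inequality on discs, a subsequence of the normalized eigenfunctions converges locally in $L^2$ to a constant of modulus one. Hence $\chi\,e(\alpha_0\psi)=1$. In particular $\alpha_0$ is rational, and
\[
\bigl(\Delta(p^2z)/\Delta(z)\bigr)^{\alpha_0}=e(\alpha_0(p^2-1)z)\,V(e(z)),\qquad V(X)=1+24\alpha_0X+\cdots\in\Q[[X]],
\]
is a modular function for a congruence subgroup. Its product with a suitable power of $\Delta$ is a cusp form, so $V$ has bounded denominators \cite[Theorem 3.52]{Sh}. A positive power of $V$ lies in $\Z[[X]]$, so Gauss's lemma gives $V\in\Z[[X]]$. Thus $24\alpha_0\in\Z$, which forces $\alpha_0=0$ and $\chi=1$. Since $\psi(R)\neq0$, the relation (\ref{fail}) now contradicts Lemma \ref{cusp}.

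\emph{The general case.} Let $\gamma=\mat{1}{0}{n^2/p}{1}\in\Gamma$. In the basis $(e_1/n,ne_2)$ of $\Lambda_n$ its matrix is $\mat{1}{0}{1/p}{1}$. Therefore $\Lambda_n$ and $\gamma\Lambda_n$ are at distance $p$.

Let $f$ transform by $e(\alpha\psi_{\Lambda_n,\Z^2})$, with $\|f\|=1$ and $\|\nabla f\|^2=\varepsilon\leq\delta$. The truncation $f_1=f/\max(1,|f|)$ transforms in the same way. It satisfies $|f_1|\leq1$, $\|\nabla f_1\|^2\leq\varepsilon$ and $\|1-|f_1|\|^2\leq11\varepsilon$. Put
\[
f_2(z)=f_1(z)\overline{f_1(\gamma^{-1}z)} .
\]
This function transforms under $\Gamma'$ by $e(\alpha\psi_{\Lambda_n,\Z^2}-\alpha\psi_{\gamma\Lambda_n,\Z^2})=e(\alpha\psi_{\Lambda_n,\gamma\Lambda_n})$. Moreover $\|\nabla f_2\|^2\leq4\varepsilon$ and $\|f_2\|\geq1-2\sqrt{11\varepsilon}\geq1/2$. The first case gives $16\varepsilon\gg_p|\alpha|$.
\end{proof}

\subsection{Averages over conjugacy classes}
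Let $T$ be large and $r_0=2\log T+4$. Let $\mathsf B_r$ be the operator of averaging over hyperbolic discs of radius $r$, and let $k(z,z')$ be the kernel of $\mathsf B_1\mathsf B_{r_0}\mathsf B_1$. It is a non-negative function of the distance. It is non-increasing, because the area common to two discs does not grow when their centers move apart. It equals a constant $\asymp T^{-2}$ up to distance $r_0-2$ and vanishes beyond $r_0+2$.

Let $\mathcal F$ be the standard fundamental domain of $\Gamma$. For a class $A$ of trace $t>2$ put
\begin{equation}
W(A)=\sum_{\gamma\in A}\int_{\mathcal F}k(z,\gamma z)\,\frac{dx\,dy}{y^2},\qquad \E f=\sum_AW(A)f(A).
\end{equation}
Unfolding gives $W(A)=\ell_0(A)W_0(t)$. Here $W_0(t)=\int_\R k(d_r)\cosh r\,dr$, where the displacement $d_r$ at distance $r$ from the axis satisfies $\sinh(d_r/2)=\cosh r\sinh(\ell(A)/2)$. Thus $W_0$ is non-increasing and vanishes unless $t\ll T$, and
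\begin{equation}\label{W0}
W_0(t)\ll(Tt)^{-1},\qquad W_0(t)\gg T^{-2}\ \text{ for }t\leq T.
\end{equation}
Since $\ell_0(A)$ depends only on $D$, the weight $W$ is constant on genera.

\begin{lemma}\label{trace}
Let $\Gamma'\subset\Gamma$ be a congruence group of index $m$, and let $\chi_\xi$ be the character of the representation of $\Gamma$ induced from $\xi$. Then, with absolute constants,
\begin{equation}
|\E\chi_\xi|\leq\exp\bigl(-\lambda(\Gamma',\xi)(2\log T-O(1))\bigr)+O(mT^{-\delta}).
\end{equation}
Moreover $\E1=1+O(T^{-\delta})$.
\end{lemma}
\begin{proof}
Let $K(z,z')=\sum_{\gamma\in\Gamma'/\pm1}\xi(\gamma)k(z,\gamma z')$. Let $I$ be the integral of $K(z,z)$, for hyperbolic area, over the part of $\Gamma'\backslash\HH$ lying above $\mathcal F_T=\{z\in\mathcal F:y\leq T^2\}$. Then
\[
I=\sum_{\gamma\in\Gamma/\pm1}\chi_\xi(\gamma)\int_{\mathcal F_T}k(z,\gamma z)\frac{dx\,dy}{y^2}.
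\]
If $z\in\mathcal F$ and $k(z,\gamma z)\neq0$, the entries of $\gamma$ are $O(Ty)$ and its lower left entry is $O(T/y)$. So the truncation does not affect the hyperbolic terms, whose sum is $\E\chi_\xi$. By the divisor bound, $O((Ty)^{9/8})$ of these $\gamma$ have $|\Tr\gamma|\leq2$. Integrating, $I=\E\chi_\xi+O(mT^{-1/2})$.

On the spectral side, $\mathsf B_r$ is a function $b_r$ of the Laplacian, with $|b_r|\leq1$ (see \cite[Chapter 1]{Iw}). Its value at $\lambda=s(1-s)$ is the mean over the disc of the spherical function
\[
\phi_\lambda(r)=\frac1{2\pi}\int_0^{2\pi}(\cosh r+\sinh r\cos\vartheta)^{s-1}d\vartheta .
\]
For $\lambda\leq\delta$ choose $s$ with $\lambda\leq1-s\leq2\lambda$. The expression in parentheses is at least $e^r\cos^2(\vartheta/2)$, so $0<\phi_\lambda(r)\leq(1+O(\lambda))e^{-\lambda r}$. Hence $0<b_{r_0}(\lambda)\leq e^{-\lambda(r_0-O(1))}$. For $\lambda\geq\delta$ we have $|\phi_\lambda|\leq\phi_\delta$, so $b_{r_0}(\lambda)\ll T^{-2\delta}$.

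Write $K(z,z)=\langle\mathsf B_{r_0}u_z,u_z\rangle$, where $u_z$ represents the functional $f\mapsto\mathsf B_1f(z)$. A point of $\mathcal F$ of height $y$ is moved a distance at most 2 by $O(y)$ elements of $\Gamma$. So $\|u_z\|^2\ll y$ for $z$ above that point. The spectrum above $\delta$ therefore contributes $O(mT^{-2\delta}\log T)$ to $I$. By Lemma \ref{simple} there remains at most one eigenfunction, and it contributes between $0$ and $b_{r_0}(\lambda(\Gamma',\xi))$. When $\Gamma'=\Gamma$ and $\xi=1$ it is constant and contributes $1-O(T^{-2})$.
\end{proof}

We record two consequences of (\ref{W0}) and section \ref{geod}. First, the proportion of the classes of trace at most $T$ which lie in a set $\mathcal A$ is $\ll\E1_{\mathcal A}+o(1)$. So it suffices to bound exceptional sets with respect to $\E$.

Second, the classes which are not primitive, or have $t\leq T/\log T$, have total weight $o(1)$. On the others $\ell_0=\ell\sim2\log T$. As $W_0$ is monotone, partial summation transfers to $\E$ both the equidistribution in (P1) and the law (P2). In particular, for fixed real $u$,
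\begin{equation}\label{first}
\E\,m_A(u/\log T)=\E\,e(u\Psi(A)/\log T)\longrightarrow e^{-12|u|}.
\end{equation}

\subsection{Moving inside a genus}
For a finite union $\mathcal S$ of sets $S_n$ define
\[
H(A)=\sum_{\Lambda\in\mathcal S,\ A\Lambda=\Lambda}e(\alpha\Psi(A_\Lambda)).
\]
By (\ref{difference}), $|H|^2$ is a sum of induced characters, one for each $\Gamma$-orbit $\Omega\subset\mathcal S\times\mathcal S$. The orbit of $(\Lambda,\Lambda')$ gives the character induced from $e(\alpha\psi_{\Lambda,\Lambda'})$ on its stabilizer. Let $\lambda_\Omega$ be the corresponding bottom of the spectrum. Lemma \ref{trace} yields
\begin{equation}\label{second}
\E|H|^2\leq\sum_\Omega\exp\bigl(-\lambda_\Omega(2\log T-O(1))\bigr)+O(|\mathcal S|^2T^{-\delta}).
\end{equation}

To count orbits, let $p$ be odd. The group $SL(2,\Z_p)$ moves any pair of points of $\mathbb P^1(\Z_p)$ to a pair whose first point is $(1:0)$ and whose second point is $(0:1)$, $(1:0)$ or $(1:p^rv)$ with $r\geq1$. The unit $v$ matters only modulo squares. So $\Gamma$ has at most 4 orbits on $S_p\times S_p$, and $O(K)$ orbits on $S_{p^i}\times S_{p^{i'}}$ when $i,i'\leq K$. For distinct primes these counts multiply.

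Call an odd prime $p\nmid t^2-4$ \emph{split} if $t^2-4$ is a square modulo $p$, and \emph{inert} otherwise. In both cases $\Z_p[A]$ is a maximal order. If $p$ is inert, an $A$-invariant lattice has completion $\Z_p^2$ at $p$. If $p$ is split, order the two eigenvalues in $\Z_p$ once for each $t$, and write $\Z_p^2=U\oplus U'$ accordingly. The possible completions are then $p^iU\oplus p^{-i}U'$, $i\in\Z$.

Such a lattice is the image of $\Z_p^2$ under an element of $SL(2,\Q_p)$ commuting with $A$. So, for prescribed exponents at finitely many split primes, the map $A\mapsto A_\Lambda$ preserves each genus. It is a permutation, whose inverse is given by the opposite exponents.

Suppose that no prime involved in $\mathcal S$ divides $2(t^2-4)$. Then the number $\nu(t)$ of terms of $H(A)$ depends only on $t$, and the mean of $H$ over $\G(A)$ is $\nu(t)m_A(\alpha)$. Let $\mathcal T$ be any set of such traces. The Cauchy-Schwarz inequality on each genus gives
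\begin{equation}\label{CS}
\E\bigl(1_{\mathcal T}(t)\,\nu(t)^2|m_A(\alpha)|^2\bigr)\leq\E|H|^2 .
\end{equation}

\begin{lemma}\label{major}
For fixed real $u$ we have $\E\bigl|m_A(u/\log T)-e^{-12|u|}\bigr|^2\to0$.
\end{lemma}
\begin{proof}
Fix $J$ primes, all larger than $J^2$, and let $\mathcal S$ be the union of the corresponding sets $S_p$. In the limit $T\to\infty$, each of these primes divides $t^2-4$ with probability $O(1/p)$. They split independently, with probability $1/2+O(1/p)$. Each split prime contributes 2 to $\nu(t)$. By Chebyshev's inequality, outside a set of limiting weight $O(J^{-1/3})$, none of them divides $t^2-4$ and $\nu(t)\geq J-J^{2/3}$.

Apply (\ref{CS}) and (\ref{second}) with $\alpha=u/\log T$. Use Lemma \ref{sharp} for the orbits $S_p\times S_q$ with $p\neq q$, and $\lambda_\Omega\geq0$ for the at most $4J$ other orbits. We obtain
\[
\limsup_{T\to\infty}\E|m_A(u/\log T)|^2\leq\frac{4J+J^2\exp(-(24-216J^{-4})|u|)}{(J-J^{2/3})^2}+O(J^{-1/3}).
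\]
Letting $J\to\infty$ bounds the left side by $e^{-24|u|}$. Together with (\ref{first}) this proves the lemma.
\end{proof}

\begin{lemma}\label{minor}
Fix distinct primes $p,q\geq5$, and let $1_{p,q}$ be the indicator of the traces for which both split. Put $c=\min(c_p,c_q)$. Uniformly for $|\alpha|\leq1/48$,
\begin{equation}
\E\bigl(1_{p,q}|m_A(\alpha)|^2\bigr)\ll_{p,q}T^{-c|\alpha|/2}+(\log T)^{-4/3}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the union of the sets $S_{p^iq^j}$ with $1\leq i,j\leq K$. Then $|\mathcal S|\leq e^{O(K)}$, and $\nu(t)=4K^2$ when both primes split. There are $K^2$ orbits on the diagonal of $\mathcal S\times\mathcal S$. There are $O(K^6)$ other orbits, and on each of them the distance is divisible by $p$ or $q$. By Lemma \ref{uniform}, (\ref{second}) and (\ref{CS}), the expectation is
\[
\ll K^{-2}+K^2T^{-c|\alpha|}+e^{O(K)}T^{-\delta}.
\]
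Take $K=\lfloor\min(T^{c|\alpha|/4},(\log T)^{2/3})\rfloor$.
\end{proof}

\subsection{End of the proof}
Let $P_A(n)$ be the proportion of classes in $\G(A)$ with $\Psi=n$, and put
\[
f(n)=\frac{144\log T}{36\log^2T+\pi^2n^2}.
\]
Sums marked with a prime run over $n\equiv\Psi(A)\pmod{24}$. By Lemma \ref{24}, $\sum'P_A(n)e(\alpha n)=m_A(\alpha)$. The Fourier transform of $f/24$ is $T^{-12|\alpha|}$. So Poisson summation gives $\sum'f(n)e(\alpha n)=T^{-12|\alpha|}+O(T^{-1/4})$ for $|\alpha|\leq1/48$. By Parseval's identity,
\[
{\sum}'(P_A(n)-f(n))^2\ll\int_{-1/48}^{1/48}\bigl|m_A(\alpha)-T^{-12|\alpha|}\bigr|^2d\alpha+T^{-1/2}.
\]
Multiply by $1_{p,q}\log T$ and apply $\E$. For fixed $Y$, the range $|\alpha|\leq Y/\log T$ contributes $o(1)$, by Lemma \ref{major} and bounded convergence. By Lemma \ref{minor}, the remaining range contributes $O_{p,q}(e^{-cY/2}+e^{-24Y}+(\log T)^{-1/3})$. Letting $Y\to\infty$, we find
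\begin{equation}\label{L2}
\E\Bigl(1_{p,q}{\sum}'(P_A(n)-f(n))^2\Bigr)=o(1/\log T).
\end{equation}

Fix $\varepsilon>0$. Call $A$ exceptional if $|P_A(n)-f(n)|>\varepsilon f(n)$ at $n=\Psi(A)$. For such $n$ we have $P_A(n)\leq(1+\varepsilon^{-1})|P_A(n)-f(n)|$. So, within one genus, the proportion of exceptional classes with $|\Psi|\leq Y\log T$ is at most
\[
(1+\varepsilon^{-1})\Bigl((2Y\log T+1){\sum}'(P_A(n)-f(n))^2\Bigr)^{1/2}.
\]
By (\ref{L2}), those among them for which $p$ and $q$ split have total weight $o(1)$.

By (P2), the classes with $|\Psi|>Y\log T$ have limiting weight $O(1/Y)$. By (P1), a sufficiently large fixed set of primes contains two split primes, except on a set of arbitrarily small limiting weight. Hence the exceptional classes have weight $o(1)$. They therefore form a proportion $o(1)$ of the classes of trace at most $T$. Almost all these classes satisfy $\log t\sim\log T$, and $\varepsilon$ is arbitrary. This proves Proposition \ref{local}. \qed

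\section{Proofs of Theorem \ref{main} and Corollary \ref{size}}

By Proposition \ref{criterion}, $\X^{TV}(M_A)$ is the quotient of $\G(A)$ by $\iota$. Likewise $\X^{RT}(M_A)$ is the quotient by $\iota$ of the set counted in Proposition \ref{local}. By (G1), $\iota$ has at most $t^{o(1)}$ fixed points of trace $t$.

Again by (G1), only $T^{3/2+o(1)}$ classes of trace at most $T$ have $G(A)<t^{1/2}$. By (P2), almost every class has $|\Psi|\leq\log^2t$. So for almost every $A$ both sets have at least $t^{1/3}$ elements, and the fixed points are negligible. Dividing by 2 gives Theorem \ref{main}. The arcsine law follows from (P2), since it is the law of $1/(1+X^2)$ for a Cauchy variable $X$.

By (P2), it remains to show that $G(A)=t(\log t)^{-1-2\log2+o(1)}$ for almost every $A$. We may restrict to primitive classes; primitivity depends only on $t$ and $D$. By (P3) and Cauchy-Schwarz, we may also discard any set of traces of density zero.

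The Hardy-Ramanujan theorem, applied to $t-2$ and $t+2$, then lets us assume that $t^2-4$ has $(2+o(1))\log\log t$ prime factors, whether counted with or without multiplicity. Every prime dividing $t^2-4$ exactly once divides $D$. So $\tau(t^2-4)$ and $2^{\omega(D)}$ are both $(\log t)^{2\log2+o(1)}$. By (P1) and Markov's inequality we may further assume that $n(t)\leq t(\log t)^{-1+o(1)}$.

Now (G1) gives $G(A)\leq2^{2-\omega(D)}n(t)$, which is the required upper bound. For the lower bound, fix $\varepsilon>0$. By (G1), the genera with fewer than $t(\log t)^{-1-2\log2-\varepsilon}$ elements contain altogether $o(T^2/\log T)$ classes with the remaining traces $t\leq T$. \qed

\section{Proof of Theorem \ref{every}}

\subsection{Classes with a large Rademacher symbol}
Fix $t$. A \emph{pair} $(c,d)$ consists of an integer $c\geq1$ and a residue $d$ modulo $c$ with $d^2-td+1\equiv0\pmod c$. It defines the conjugacy class $A(c,d)$ of the matrix of $\Gamma$ with trace $t$ and bottom row $(c,d)$. We have $\iota A(c,d)=A(c,t-d)$, and
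\begin{equation}\label{pairPsi}
\Psi(A(c,d))=t/c-3-12s(d,c).
\end{equation}

\begin{lemma}\label{represent}
Every class of trace $t$ is of the form $A(c,d)$ with $c\leq t$. If $\Psi\geq n\geq1$, one can take $c\ll(t\log t)/n$. Each class arises from $O(\log t)$ pairs with $c\leq t/3$.
\end{lemma}
\begin{proof}
Write the cyclic word of the class as $R^aV$, where $a$ is the largest exponent of $R$. If $\Psi\geq n$, then $a\gg n/\log t$. The lower left entry $c$ of $R^aV$ is positive, and $t=\Tr V+ac\geq ac$. This proves the first two claims.

If $c\leq t/3$, then $2c<\sqrt{t^2-4}$. So the associated form, whose first two coefficients are $c$ and $2d-t$, is reduced for a suitable representative $d$. The reduced forms of a class make up one cycle, of length $O(\log t)$.
\end{proof}

Fix a small $\varepsilon>0$. Let $v(c)^2$ be the largest square dividing $\gcd(c,t^2-4)$. Call $(c,d)$ \emph{good} if $v(c)<t^\varepsilon$ and all partial quotients of $d/c\in[0,1)$ are less than $t^{2\varepsilon}$. Call it \emph{bad} otherwise.

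\begin{lemma}\label{good}
Let $1\leq C\leq t^2$. There are at most $Ct^{o(1)}$ pairs with $c\leq C$, and at most $Ct^{-\varepsilon+o(1)}$ of them are bad. Each $c\leq C$ occurs in at most $t^{\varepsilon+o(1)}$ good pairs. For large $t$ these satisfy
\begin{equation}\label{near}
|\Psi(A(c,d))-t/c|\leq t^{3\varepsilon}.
\end{equation}
\end{lemma}
\begin{proof}
Counting square roots of $t^2-4$ modulo prime powers shows that a given $c$ occurs in $O(2^{\omega(c)}v(c))$ pairs. So the number of pairs with $c\leq C$ and $v(c)\geq v_0$ is at most
\[
t^{o(1)}\sum_{v^2\mid t^2-4,\ v\geq v_0}v\cdot C/v^2\leq Ct^{o(1)}/v_0 .
\]
We use this with $v_0=1$ and with $v_0=t^\varepsilon$.

Suppose that $d/c$ has a partial quotient at least $t^{2\varepsilon}$, and let $j/m$ be the preceding convergent. Then $k=dm-cj$ satisfies $0<|k|m\leq Ct^{-2\varepsilon}$. Moreover
\begin{equation}
k^2-tkm+m^2\equiv m^2(d^2-td+1)\equiv0\pmod c .
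\end{equation}
The left side is not zero, because $t^2-4$ is not a square. There are at most $Ct^{-2\varepsilon+o(1)}$ choices of $(k,m)$, and each allows $t^{o(1)}$ divisors $c$. If $v(c)<t^\varepsilon$, each such $c$ occurs in at most $t^{\varepsilon+o(1)}$ pairs. This bounds the number of bad pairs.

Finally, $12s(d,c)$ differs by $O(1)$ from the alternating sum of the partial quotients of $d/c$ \cite{Hi}. There are $O(\log t)$ of them, so (\ref{near}) follows from (\ref{pairPsi}).
\end{proof}

\begin{lemma}\label{burgess}
Fix $\sigma>1/2$. If $t^\sigma\leq C\leq t$, then at least $Ct^{-o(1)}$ integers $c\leq C$ occur in a pair.
\end{lemma}
\begin{proof}
Let $\chi$ be the Kronecker character of discriminant $m=4(t^2-4)$, and put $r(n)=\sum_{j\mid n}\chi(j)$. We use the following consequence of Burgess's bound, which goes back to Linnik and Vinogradov (see \cite[Proposition 3.1]{Po}). For each $\beta>0$ there is $\beta'>0$ such that
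\[
\sum_{n\leq x}r(n)=L(1,\chi)x+O_\beta(x^{1-\beta'})\qquad\text{for }x\geq m^{1/4+\beta}.
\]
Siegel's theorem gives $L(1,\chi)\geq t^{-o(1)}$. Since $0\leq r(n)\leq\tau(n)$, at least $Ct^{-o(1)}$ integers $n\leq C$ have $r(n)>0$.

Each of them can be written $n=ab^2c$, where $a\mid m$ and $c$ is a product of distinct split primes. Such a $c$ occurs in a pair. If $N$ is the number to be estimated, distinguishing $b\leq Y$ from $b>Y$ gives $Ct^{-o(1)}\leq\tau(m)YN+C/Y$. Take for $Y$ an arbitrarily small fixed power of $t$.
\end{proof}

\subsection{Upper bounds}
Lemmas \ref{represent} and \ref{good} give $|\B_t|\leq t^{1+o(1)}$. Together with the symmetry $A\mapsto wAw$, they show that at most $t^{1+o(1)}/n$ classes have $|\Psi|\geq n\geq1$. By (G1) and Proposition \ref{criterion}, the bundles with $|\Psi|<n$ form at most $nt^{o(1)}$ sets $\X^{RT}(M)$.

So $\B_t$ contains at most $t^{o(1)}(n+t/n)$ such sets. Similarly, the left side of (\ref{spectrum}) is at most $t^{o(1)}(nt^\theta+t/n)$. The choices $n=t^{1/2}$ and $n=t^{(1-\theta)/2}$ give all the upper bounds.

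\subsection{Lower bounds for $\theta>0$}
Let $\varepsilon<\theta/20$ and $C=t^{(1+\theta)/2-5\varepsilon}$. By Lemmas \ref{good} and \ref{burgess}, the set $\mathcal P$ of good pairs with $c\leq C$ has at least $Ct^{-o(1)}$ elements. By (\ref{near}) they satisfy $\Psi\geq t/(2C)$. By Lemma \ref{represent}, every class with $\Psi\geq t/(2C)$ comes from a pair with $c\leq C'$, where $C\leq C'\ll C\log t$. We now consider only pairs with $c\leq C'$.

The numbers $t/c$ are spaced at least $t/C'^2$ apart. So by Lemma \ref{good}, the number of good pairs with any given value of $\Psi$ is at most
\begin{equation}\label{fiber}
(1+2t^{3\varepsilon}C'^2/t)\,t^{\varepsilon+o(1)}=t^{\theta-6\varepsilon+o(1)}.
\end{equation}
Hence $\Psi$ takes at least $t^{(1-\theta)/2}$ values on $\mathcal P$ when $t$ is large. Since $\theta$ can be arbitrarily small, Proposition \ref{criterion} shows that $\B_t$ contains at least $t^{1/2-o(1)}$ distinct sets $\X^{RT}(M)$.

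Call a value of $\Psi$ \emph{crowded} if it is taken by more than $t^\theta/2$ bad pairs. There are at most $Ct^{-\theta-\varepsilon+o(1)}$ crowded values. By (\ref{fiber}) they account for at most $Ct^{-7\varepsilon+o(1)}$ elements of $\mathcal P$. Any other value of $\Psi$ on $\mathcal P$ is taken by at most $t^\theta$ pairs, hence by at most $t^\theta$ classes of trace $t$.

So at least $Ct^{-o(1)}$ elements of $\mathcal P$ give bundles with $|\X^{RT}|\leq t^\theta$. By Lemma \ref{represent}, each bundle is obtained $O(\log t)$ times. Letting $\varepsilon\to0$ proves (2). The case $\theta=1$ gives $|\B_t|\geq t^{1-o(1)}$, which completes (1).

\subsection{The case $\theta=0$}
Let $C=t^{1/2-2\varepsilon}$, and define $C'$ as before. Suppose that
\begin{equation}\label{split}
\text{there are at least $Ct^{-o(1)}$ split primes $p\leq C$.}
\end{equation}
Each such prime occurs in exactly two pairs, $(p,d)$ and $(p,t-d)$, which define the same oriented bundle. Discard $p$ if its value of $\Psi$ is taken by a bad pair with $c\leq C'$.

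Now $t/C'^2>2t^{3\varepsilon}$ for large $t$. By (\ref{near}), good pairs with $c\leq C'$ and equal values of $\Psi$ have the same $c$. A bad pair therefore accounts for at most two discarded primes: its own first entry, and one prime whose pairs are good. So at most $Ct^{-\varepsilon+o(1)}$ primes are discarded. The bundle attached to a remaining prime is the only element of $\B_t$ with its value of $\Psi$, and distinct primes give distinct bundles. We obtain $Ct^{-o(1)}$ bundles with $|\X^{RT}|=1$.

It remains to verify (\ref{split}) for almost all $t$. For an odd prime $p$, the Legendre symbols $\left(\frac{t^2-4}p\right)$ have sum $-1$ over $t$ modulo $p$. Put $x=T^{1/2-2\varepsilon}$. Expanding the square and splitting into complete periods gives
\[
\sum_{T<t\leq2T}\Bigl|\sum_{2<p\leq x}\Bigl(\frac{t^2-4}p\Bigr)\Bigr|^2\ll T\pi(x)+T(\log\log x)^2+x^2\pi(x)^2=o(T\pi(x)^2).
\]
Only $O(\log T)$ primes divide $t^2-4$. Hence all but $o(T)$ of these traces have at least $\pi(x)/5$ split primes up to $x$. A diagonal argument in $\varepsilon$ proves (3).

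Under the hypothesis of Remark \ref{qrh}, the explicit formula gives $\sum_{p\leq C}\chi(p)\log p\ll C^{\sigma_0}\log^2t$ for the character of Lemma \ref{burgess}. Then (\ref{split}) holds for every large $t$. \qed

\section{Proofs of Propositions \ref{rare} and \ref{explicit}}

\subsection{Proof of Proposition \ref{rare}}
If $|\X^{TV}(M_A)|\leq m$, then $G(A)\leq2m$. By (G1), $h(D)\leq2^{\omega(D)+1}m\ll D^\varepsilon$. Let $\epsilon_D$ be the fundamental unit of norm one in the order of discriminant $D$. Siegel's theorem and the class number formula give $\log\epsilon_D\gg D^{1/2-2\varepsilon}$.

The trace of $A$ is $\epsilon_D^j+\epsilon_D^{-j}$ for some $j\geq1$. So $D\ll(\log T)^{2+O(\varepsilon)}$, and each such $D$ accounts for $O(D^{-1/2+3\varepsilon}\log T)$ classes of trace at most $T$. Summing over $D$ gives $O((\log T)^{2+O(\varepsilon)})$. \qed

\subsection{Proof of Proposition \ref{explicit}}
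All the $A_x$ have trace $t=kn^2+2$. We have $Q_{A_x}(1,0)=n^2$ and $Q_{A_x}(0,1)\equiv x^2\pmod n$. Since $n$ is odd, for every prime $p$ there is $v\in\Z_p^2$ with $\det(v,A_xv)=1$. In the basis $(v,A_xv)$, the matrix $A_x$ becomes the companion matrix of $X^2-tX+1$. So the $A_x$ lie in one genus.

Next, $A_x=R^kP_x$, where $P_x=\mat{1+xn}{-x^2}{n^2}{1-xn}$ is conjugate to $R^{-1}$. By (\ref{Psi}), $\Psi(A_x)=k+\Psi(P_x)=k-1$. The invariants therefore agree, by Proposition \ref{criterion}.

Put $c=n^2$. Conjugating by a power of $R$, write $A_x$ as $R^aV$, where $V=\mat{a'}{b'}{c}{d}$ with $0<a',d<c$ and $d\equiv1-xn\pmod c$. Then $a>k-2\geq c$. The matrix $V$ is a positive word in $R$ and $L$ which begins and ends with $L$ and has all exponents at most $c$. So $R^a$ is the unique longest run of the cyclic word. The conjugacy class thus determines $V$, and hence $x$ modulo $n$. The involution $\iota$ replaces $x$ by $-x$, and reversing the orientation changes the sign of $\Psi=k-1>0$. So the bundles with $0<x<n/2$ are pairwise non-homeomorphic. \qed

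\section{Comments}

Theorem \ref{main} allows an exceptional set of traces, whereas parts (1) and (2) of Theorem \ref{every} do not. We have not proved that the asymptotic formula holds for most bundles of each individual large trace. Some exceptional bundles are unavoidable. For example, $R^{t-2}L$ is the only class of trace $t$ with $\Psi=t-3$, so its bundle is determined by its Reshetikhin-Turaev invariants.

Theorem \ref{every} also applies within a commensurability class. Bundles with the same trace are commensurable. Taking $t=\Tr(A^{2j})$ with $j\to\infty$ shows that every SOL torus bundle is commensurable with the members of arbitrarily large sets $\X^{RT}(M)$.

\end{document}
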